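\documentclass{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bW}{\mathbf{W}}
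\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\title{Optimal Invertibility Criteria for $\E_n$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By theorems of Bustillo Vazquez \cite{BV26} and of Scheimbauer, Steffens and Stewart \cite{SSS26}, a fully-dualizable $\E_n$-algebra is invertible exactly when $n+1$ canonical maps to its higher centers are equivalences.
We prove that, for $n\geq 2$, it suffices to test $\lfloor (n+6)/4\rfloor$ of these maps, and that no smaller number suffices.
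More precisely, we determine all the patterns in which these maps can fail to be equivalences, for objects and for $k$-morphisms of the higher Morita category.
In contrast, we show that the $n+1$ conditions for full-dualizability are independent.
\end{abstract}

\tableofcontents

\section{Introduction}

The Cobordism Hypothesis \cite{BD95,Lur09a} translates questions about fully extended topological quantum field theories (TQFT) into questions about adjoints in higher categories.
A framed theory corresponds to a fully-dualizable object, and the theory is invertible when that object is.
Many examples live in the Morita $(\infty,n+1)$-category $\Mor_n(\V)$ of $\E_n$-algebras in a symmetric monoidal $(\infty,1)$-category $\V$, where both properties can be expressed through factorization homology.

For $n=1$ the answer is classical.
An algebra $A$ is fully-dualizable when it is smooth and proper.
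It is invertible when, moreover, it is Azumaya: its center is trivial and $A\otimes A^{\op}\to\End(A)$ is an equivalence.
For an $\E_n$-algebra $A$ and $0\leq i\leq n$, one considers the algebra $R_i=\int_{S^{i-1}\times\R^{n-i+1}}A$, which acts on $A$, and the canonical map
\[
 \alpha_i\colon R_i\longrightarrow \HC^{n-i}(A)=\End_{R_{n-i}}(A).
\]
Then $A$ is fully-dualizable if and only if it is dualizable over every $R_i$, and it is invertible if and only if, in addition, every $\alpha_i$ is an equivalence.
The first statement was proposed by Lurie \cite[Rem.~4.1.27]{Lur09a}.
The second was conjectured by Brochier, Jordan, Safronov and Snyder \cite[Conj.~1.9]{BJSS21}, who treated $n\leq2$.
Both are proved in \cite{BV26} and in \cite{SSS26}.

Bustillo Vazquez also treats $k$-morphisms $M\colon A_0\to A_1$ with $k<n$.
Put $r=n-k+1$.
His invertibility criterion \cite[Thm.~B]{BV26} asks that a fully-dualizable $M$ have all of the maps
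\[
 \alpha_i\colon\int_{(S^{i-1},D^i)}(M,A_0)\to\HC^{r-1-i}_{A_1}(M),\qquad
 \beta_i\colon\int_{(S^{i-1},D^i)}(M,A_1)\to\HC^{r-1-i}_{A_0}(M)\qquad(0\leq i\leq r-1)
\]
be equivalences.\footnote{The range is printed there as $i\geq1$. The proof also uses $i=0$, which the zero algebra shows to be necessary.}
For $k=0$ we put $\beta_i=\alpha_i$.
We record the failures in the \emph{defect set}
\[
 \Def(M)=\{i\mid\alpha_i\text{ is not an equivalence}\}\cup\{r-i\mid\beta_i\text{ is not an equivalence}\}\subset\{0,\dots,r\}.
\]
Call a subset $D\subset\{0,\dots,r\}$ \emph{unisolated} if every $i\in D$ with $0<i<r$ has a neighbor $i\pm1$ in $D$.
Our first result removes about three quarters of the conditions.

\begin{main}[Reduced Invertibility Criterion]\label{thm:A}
Let $\V$ be a symmetric monoidal $(\infty,1)$-category with geometric realizations, preserved by $\otimes$ in each variable.
Let $0\leq k\leq n-2$ and let $M$ be a fully-dualizable $k$-morphism of $\Mor_n(\V)$.
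\begin{enumerate}[label=(\arabic*)]
 \item For $0<i<r$, the map $\alpha_i$ is an equivalence if and only if $\beta_{r-i}$ is.
 \item The set $\Def(M)$ is unisolated.
 \item If $k=0$, then $M$ is invertible if and only if $\alpha_i$ is an equivalence for all even $i\leq n/2+1$.
 \item If $k\geq1$, then $M$ is invertible if and only if $\beta_0$ and the $\alpha_i$ with $i$ even are equivalences.
\end{enumerate}
\end{main}

For instance, when $2\leq n\leq5$ an $\E_n$-algebra only has to be tested on $\alpha_0$ and $\alpha_2$.
For $n=2$, part (1) says that a fully-dualizable $\E_2$-algebra in any $\V$ is factorizable if and only if it is cofactorizable.

One might hope that a bounded number of conditions is enough, ideally the two Azumaya conditions $\alpha_0$ and $\alpha_n$.
This is false: Theorem~\ref{thm:A} already contains every constraint on defect sets.

\begin{main}[Classification of Defect Sets]\label{thm:B}
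Let $0\leq k\leq n-2$.
A subset of $\{0,\dots,r\}$ is the defect set of a fully-dualizable $k$-morphism of $\Mor_n(\V)$, for some $\V$, if and only if it is unisolated and, when $k=0$, invariant under $i\mapsto r-i$.
Consequently:
\begin{enumerate}[label=(\arabic*)]
 \item For $k=0$, the maps $(\alpha_i)_{i\in I}$ detect invertibility in all $\V$ if and only if $0\in I$ and $I$ meets $\{j,\,j+1,\,n-j,\,n+1-j\}$ for every $0\leq j\leq n/2$.
 The least size of such an $I$ is $\lfloor(n+6)/4\rfloor$.
 The pair $\alpha_0,\alpha_n$ detects invertibility if and only if $n\leq3$.
 \item For $k\geq1$, the least number of the $2r$ maps $\alpha_i,\beta_i$ that detects invertibility in all $\V$ is $\lceil r/2\rceil+1$.
\end{enumerate}
\end{main}

The dualizability criterion, on the other hand, has no redundancy.

\begin{main}[Independence of the Dualizability Conditions]\label{thm:C}
For every $n\geq1$ and $J\subset\{0,\dots,n\}$, there are a $\V$ and a commutative algebra $A$ in $\V$ such that, for $0\leq l\leq n$, the module $A$ is dualizable over $R_l$ exactly when $l\notin J$.
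\end{main}

The categories $\V$ in Theorems~\ref{thm:B} and~\ref{thm:C} are built for the purpose, and within a particular class of algebras fewer conditions may suffice.
For finite braided tensor categories, $\alpha_0,\alpha_1,\alpha_2$ are equivalent conditions, by Shimizu \cite{Shi19} and \cite{BJSS21}.
Examples with $n=2$ in which only $\alpha_0$ is an equivalence are given in \cite[Rem.~1.7]{BJSS21} and by Scheimbauer and Van Dyke \cite{SVD26}.
For field theories with arbitrary target, the closest relatives of Theorem~\ref{thm:A} are the theorem of Freed and Teleman that detects invertibility of oriented theories on spheres, and the theorem of Schommer-Pries that detects it on tori; see \cite{SP18} for both.
Redundancy among conditions for the \emph{existence} of adjoints is studied in \cite{SS23,Ste26}.

\subsection{Overview}

\paragraph{Section 2}
We work in an arbitrary higher category with adjoints.
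Taking units and counits $r$ times gives $r+1$ essentially different morphisms, which we call handles.
The reduction to $r+1$ is a form of Lurie's Exchange Principle \cite[Lem.~3.4.21]{Lur09a}.
The main point is that a handle between two invertible handles is invertible.
This rests on the standard fact that a dualizable idempotent in a braided category splits.

\paragraph{Section 3}
We construct the examples.
The model is higher gauge theory with a finite abelian group \cite{FHLT10}, in which one expects one pair of adjacent handles and its mirror image to be non-invertible.
We imitate this behavior with an $\E_n$-algebra of Weyl type, in the spirit of \cite{Mar15}, which lives in a localization of a category of spans.
We define it through twisted arrows, as in Lurie's treatment of Koszul duality \cite[\S5.2]{Lur17}.
The difficulty is to show that the localization does not invert too much.
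For this we use a nullification, suggested by Miller's theorem \cite{Mil84}.
A simpler category of weighted spans gives the examples for Theorem~\ref{thm:C}.

\paragraph{Section 4}
We assemble the proofs of the three theorems.

\begin{notation}\leavevmode
\begin{itemize}
 \item ``Category'' means $(\infty,1)$-category unless stated otherwise. Degrees are homological, and $S^{-1}=\emptyset$.
 \item We write $g^R$ for a right adjoint of $g$, with unit $\eta(g)\colon1\to g^Rg$ and counit $\epsilon(g)\colon gg^R\to1$.
 \item A $k$-morphism of $\Mor_n(\V)$ is fully-dualizable if it lies in the largest subcategory in which all morphisms of dimensions $k,\dots,n$ have both adjoints. For objects, adjoints are duals.
 \item Presheaves on a large category are taken in a larger universe.
\end{itemize}
\end{notation}

\section{Handles in \texorpdfstring{$(\infty,n)$}{(infinity,n)}-categories}\label{sec:handles}

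This section does not involve Morita categories.

\begin{convention}[Fixing $\cC$]\label{conv:C}
Let $r\geq2$.
Let $\cC$ be an $(\infty,r+1)$-category in which every $l$-morphism with $1\leq l\leq r$ has both adjoints, and let $f$ be a $1$-morphism of $\cC$.
\end{convention}

\subsection{Exchanging Units and Counits}

Every $l$-morphism is a $1$-morphism of an iterated hom-category of $\cC$.

\begin{definition}[Similar Morphisms]
Two $l$-morphisms are \emph{similar}, written $g\sim g'$, if an equivalence between these hom-categories carries $g$ to $g'$, up to composition with equivalences on either side.
\end{definition}

Similarity preserves invertibility and the existence of a section.
By uniqueness of adjoints, it is preserved by $\eta$, $\epsilon$ and $(-)^R$.

Suppose $g\dashv h$ with unit $\eta$ and counit $\epsilon$, and that $\eta,\epsilon$ have right adjoints.
Passing to right adjoints in the triangle identities gives
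\begin{equation}\label{eq:ambi}
 h\dashv g\quad\text{with unit }\epsilon^R\text{ and counit }\eta^R,
\end{equation}
as in \cite[Rem.~3.4.22]{Lur09a}.
We include a proof of the following variant of \cite[Lem.~3.4.21]{Lur09a}.

\begin{lemma}[Exchange]\label{lem:exchange}
If $g$ is an $l$-morphism with $l\leq r-1$, then $\epsilon(\eta(g))\sim\eta(\epsilon(g))$.
\end{lemma}

\begin{proof}
We start with an observation.
Let $a$ and $b$ be functors with a common target, where $a$ has a right adjoint, $b$ has a left adjoint, and $a^Rb$ is an equivalence.
Then the counit of $b^La\dashv a^Rb$ is invertible.
So the counit $aa^Rb(y)\to b(y)$ of $a\dashv a^R$ is the unit of $b^L\dashv b$ at $aa^Rb(y)$, followed by an equivalence.

Write $h=g^R$, $\eta=\eta(g)$ and $\epsilon=\epsilon(g)$.
Taking mates along $g\dashv h$ and then along \eqref{eq:ambi} gives equivalences of higher categories
\begin{align*}
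 \Psi&\colon\End(gh)\to\End(hg), &\Psi(\psi)&=(hg\eta^R)\circ(h\psi g)\circ(\eta hg),\\
 \Psi_0&\colon\Hom(gh,1)\to\Hom(hg,1), &\Psi_0(\theta)&=\eta^R\circ(h\theta g)\circ(\eta hg).
\end{align*}
Define $a\colon\Hom(hg,1)\to\End(hg)$ and $b\colon\Hom(gh,1)\to\End(hg)$ by $a(\theta)=\eta\circ\theta$ and $b(\theta)=\Psi(\epsilon^R\circ\theta)$.
Then $a^R=\eta^R\circ-$ and $b^L=\epsilon\circ\Psi^{-1}(-)$.
A triangle identity of \eqref{eq:ambi} gives $b(\theta)\simeq(h\theta g)\circ(\eta hg)$, naturally in $\theta$.
Hence $a^Rb\simeq\Psi_0$ is an equivalence, and $b(\epsilon)\simeq1_{hg}$.

Apply the observation to $y=\epsilon$.
The counit in question is $\epsilon(\eta)\colon\eta\eta^R\to1_{hg}$.
By the interchange law its source is $\Psi(1_{gh})$, and the unit of $b^L\dashv b$ at this object is $\Psi(\eta(\epsilon))$.
\end{proof}

\begin{definition}[Handles]
For $0\leq i\leq r$, let $H_i(f)$ be the $(r+1)$-morphism $w(f)$, where $w$ is a word of length $r$ in $\eta,\epsilon$ containing $\epsilon$ exactly $i$ times.
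By Lemma~\ref{lem:exchange}, it is well defined up to similarity.
\end{definition}

A left adjoint is invertible exactly when its unit and counit are.
Iterating this,
\begin{equation}\label{eq:allhandles}
 f\text{ is invertible}\iff H_0(f),\dots,H_r(f)\text{ are invertible}.
\end{equation}

\begin{lemma}[Reflection]\label{lem:reflection}
The handle $H_i(f^R)$ is invertible if and only if $H_{r-i}(f)$ is.
If $\cC$ is the delooping of a symmetric monoidal $(\infty,r)$-category, then $H_i(f)$ is invertible if and only if $H_{r-i}(f)$ is.
\end{lemma}

\begin{proof}
For an $l$-morphism $g$ with $l\leq r-1$, \eqref{eq:ambi} gives $\eta(g^R)\sim\epsilon(g)^R$ and $\epsilon(g^R)\sim\eta(g)^R$.
By induction, $w(f^R)\sim\bar w(f)^R$ for words $w$ of length at most $r-1$, where $\bar w$ has the two letters swapped.
Now let $g$ be an $r$-morphism.
The maps $\epsilon(g)\colon gg^R\to1$ and $\eta(g^R)\colon1\to(gg^R)^R$ are mates, so one is invertible exactly when the other is.
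The same holds for $\eta(g)$ and $\epsilon(g^R)$.
This proves the first claim.

In the symmetric monoidal case, $f$ is an object and $f^R$ is its dual.
The evaluation and coevaluation of $f^R$ are those of $f$ composed with the symmetry.
Hence $H_i(f^R)\sim H_i(f)$.
\end{proof}

\subsection{Non-Invertible Handles Come in Pairs}

\begin{lemma}[Splitting]\label{lem:split}
Let $i\leq r-2$. If $H_{i+1}(f)$ is invertible, then $H_i(f)$ has a section.
\end{lemma}

\begin{proof}
Let $g\colon x\to y$ be obtained from $f$ by a word of length $r-2$ containing $\epsilon$ exactly $i$ times.
Put $h=\eta(g)\colon1_x\to g^Rg$.
Then $H_{i+1}(f)\sim\epsilon(h)$, and $H_i(f)$ is similar to the unit $u\colon1\to T=h^Rh$.
Since the source of $h$ is an identity, $u$ is a morphism in the homotopy category of $\End(1_x)$, which is braided monoidal.

As $\epsilon(h)$ is invertible, a triangle identity shows that $u\otimes T$ is invertible.
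The objects $L$ with $u\otimes L$ invertible are closed under retracts and under tensoring on the right with any object.
By the braiding, they are also closed under tensoring on the left.
The $r$-morphism $T$ has a dual $T^\vee$, which is a retract of $T^\vee\otimes T\otimes T^\vee$.
So $u\otimes T^\vee$ is invertible, and the coevaluation $1\to T\otimes T^\vee$ equals $u\otimes c$ for some $c\colon1\to T^\vee$.
The triangle identity for $T$ now reads $u\circ\mathrm{ev}\circ(c\otimes T)=\id_T$.
\end{proof}

\begin{proposition}[No Isolated Defects]\label{prop:noisolated}
Let $r\geq3$ and $0<i<r$.
If $H_{i-1}(f)$ and $H_{i+1}(f)$ are invertible, then so is $H_i(f)$.
\end{proposition}

\begin{proof}
If $i=r-1$, replace $f$ by $f^R$ and $i$ by $1$, using Lemma~\ref{lem:reflection}.
So we may assume $i\leq r-2$.
Let $h$ be obtained from $f$ by a word of length $r-1$ containing $\epsilon$ exactly $i-1$ times.
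Then $\eta(h)$ is invertible and $H_i(f)$ is similar to $e=\epsilon(h)\colon T=hh^R\to1$.
By Lemma~\ref{lem:split}, $e$ has a section $s$.
Both $eT$ and $Te$ are inverse to the equivalence $h\eta(h)h^R$, so they are homotopic.
The interchange law gives
\[
 s\circ e\simeq(Te)\circ(sT)\simeq(eT)\circ(sT)\simeq\id_T.\qedhere
\]
\end{proof}

\section{Prescribed Defects from Factorization Homology}\label{sec:examples}

After recalling how handles appear in $\Mor_n(\V)$, we construct algebras in which exactly one pair of adjacent handles and its mirror image are non-invertible.
The last subsection is independent of that construction and concerns dualizability.

\subsection{Handles in the Morita Category}

As in \cite{BV26}, a $k$-morphism is a constructible algebra on $\R^n$, stratified by the flag of subspaces $x_1=\dots=x_l=0$ for $l\leq k$.
We use the following results.

\begin{theorem}[{\cite[Thm.~A, \S3.2, \S3.4]{BV26}; for objects see also \cite{SSS26}}]\label{thm:known}
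Let $M\colon A_0\to A_1$ be a $k$-morphism of $\Mor_n(\V)$ with $0\leq k<n$, and put $r=n-k+1$.
\begin{enumerate}[label=(\arabic*)]
 \item $M$ is fully-dualizable if and only if it is dualizable over $\int_{(S^{i-1},D^i)}(M,A_0)$ and over $\int_{(S^{i-1},D^i)}(M,A_1)$ for all $0\leq i\leq r-1$.
 For an object $A$, this means that $A$ is dualizable over $R_0,\dots,R_n$.
 \item Suppose $M$ is fully-dualizable, and let $w$ be a word of length $r-1$ containing $\epsilon$ exactly $i$ times.
 Then the map in $\V$ underlying $\eta(w(M))$ is $\alpha_i$.
 For $k\geq1$, the right adjoint $M^R$ is the reflection of $M$ in the coordinate $x_k$, so that $\alpha_i(M^R)$ is $\beta_i(M)$.
\end{enumerate}
\end{theorem}

For $k\geq1$, these modules and maps are by construction determined by the restriction of $M$ to the subspace $x_1=\dots=x_{k-1}=0$, a copy of $\R^r$.

For an object $A$, write $(x,y)\in\R^i\times\R^{n-i}$.
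The $R_i$-module $A$ is the pushforward of $A$ along $|x|\colon\R^n\to[0,\infty)$.
Equivalently, $R_i$ and $R_{n-i}$ are the factorization homologies of the disjoint open cones
\[
 N_1=\{|x|>|y|\},\qquad N_2=\{|x|<|y|\},
\]
with multiplication in the radial direction.
They have commuting actions on the value $A$ at the origin, and these define $\alpha_i$.

\subsection{Spans of Modules}

Let $\cS$ be a stable category.
The category $\Span(\cS)$ is symmetric monoidal under $\oplus$.
Every object is self-dual, and the dual of a span is its transpose \cite{Hau18}.
A map of $\cS$ gives a \emph{forward} morphism of $\Span(\cS)$, and a \emph{backward} one in the opposite direction.

Let $\Tw(\cS)$ be the twisted arrow category.
Its objects are maps $K\to X$, and a morphism from $K\to X$ to $K'\to X'$ is a factorization $K\to K'\to X'\to X$.
The projection $\Tw(\cS)\to\cS\times\cS^{\op}$ is a right fibration \cite[\S5.2.1]{Lur17}.

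An $m$-simplex of $\Span(\cS)$ extends uniquely to a diagram $[m]\times[m]^{\op}\to\cS$ all of whose squares are bicartesian.
This description gives an equivalence
\begin{equation}\label{eq:selfdual}
 \Span(\cS)\simeq\Span(\cS^{\op})
\end{equation}
which exchanges forward and backward morphisms.
It also gives a functor $\cof\colon\Tw(\cS)\to\Span(\cS)$, sending a simplex $K_0\to\dots\to K_m\to X_m\to\dots\to X_0$ to the diagram $(a,b)\mapsto\cof(K_a\to X_b)$.
Changing $K$ gives forward morphisms, and changing $X$ gives backward ones.
Both constructions are natural in exact functors and commute with products of stable categories, so both are symmetric monoidal.

\begin{convention}[Fixing $\cS$]
Fix $n\geq2$ and an even integer $d\geq n$.
Let $\Lambda=\R[v]$ with $|v|=d$, let $\cS=\Mod_\Lambda$, and let $\kappa=\Lambda/v$.
Let $\cP\subset\cS$ consist of the connective modules.
Let $\cT\subset\cP$ be generated by $\kappa$ under colimits and extensions.
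Call a module $N$ \emph{reduced} if $\Map(\kappa,N)$ is contractible, or equivalently if $\Map(T,N)$ is contractible for all $T\in\cT$.
\end{convention}

Reduced modules are closed under limits and extensions, and $N$ is reduced if and only if $\tau_{\geq0}N$ is.
In particular $\Sigma^{-1}\kappa$ is reduced.
Since $\Hom(\kappa,\Lambda)\simeq\Sigma^{-d-1}\kappa$, the module $\Sigma^a\Lambda$ is reduced for $a\leq d$.
By \cite[Prop.~1.4.4.11]{Lur17}, every $N$ lies in a fiber sequence $T\to N\to N'$ with $T\in\cT$ and $N'$ reduced.

\begin{definition}[Admissible Cones]
Let $I$ be a small sifted category.
A cone $(K_a\to X_a)_{a\in I^\triangleright}$ in $\Tw(\cS)$, with cone point $\infty$, is \emph{admissible} if all $K_a$ are connective, all $X_a$ are reduced, $K_\infty\simeq\colim K_a$ and $X_\infty\simeq\lim X_a$.
\end{definition}

We want to turn admissible cones into colimits, and to invert the maps with fiber $\Sigma^a\kappa$ for $a\neq0,-1$.
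The next presheaf will witness what survives.

\begin{construction}[The Presheaf $\Phi$]\label{con:Phi}
Call a map in $\cP$ \emph{reduced} if its fiber in $\cS$ is reduced, and \emph{negligible} if that fiber lies in $\cT$.
These classes have the following properties.
\begin{itemize}
 \item Being reduced depends only on the fiber computed in $\cP$. So it is preserved and detected by any base change in $\cP$.
 \item If $q$ is reduced, then $p$ is reduced if and only if $qp$ is, by the sequence $\fib p\to\fib qp\to\fib q$.
 \item Negligible maps are surjective on $\pi_0$, so their base changes in $\cP$ and in $\cS$ agree. Hence they are stable under base change.
 \item Given $L\to Y$ with fiber $N$, choose $T\to N\to N'$ as above.
 Then $L\to L/T\to Y$ is a negligible map followed by a reduced one.
 Since $\Map(\cT,\text{reduced})$ is contractible, this is a reflection of $\cP_{/Y}$ onto the reduced maps, and it exhibits them as the localization of $\cP_{/Y}$ at the negligible maps.
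\end{itemize}
The slices $\cP_{/Y}$ form a functor on $\Span(\cP)^{\op}$, under which a span $Y\xleftarrow{q}L\xrightarrow{p}Y'$ acts by $q_!p^*$ \cite[\S11]{Bar17}.
Both $q_!$ and $p^*$ preserve negligible maps.
Localize at these maps, pass to maximal subgroupoids, and precompose with the limit-preserving functor $\tau_{\geq0}\colon\cS\to\cP$.
We obtain a presheaf of spaces on $\Span(\cS)$,
\[
 \Phi(Y)=\{\text{reduced maps }L\to\tau_{\geq0}Y\text{ in }\cP\}.
\]
Here $p^*$ acts by pullback, and $q_!$ acts by composition whenever $q$ is reduced.
\end{construction}

\begin{lemma}[Locality of $\Phi$]\label{lem:local}\leavevmode
\begin{enumerate}[label=(\arabic*)]
 \item If $p\colon Y'\to Y$ has fiber $\Sigma^a\kappa$ with $a\neq0,-1$, then $p^*$ and $p_!$ are equivalences on $\Phi$.
 \item For every admissible cone and every $E\in\cS$, we have
 \[
  \Phi(\cof(K_\infty\to X_\infty)\oplus E)\simeq\lim_{a}\Phi(\cof(K_a\to X_a)\oplus E).
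 \]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $a\leq-2$, then $\tau_{\geq0}p$ is an equivalence.
If $a\geq1$, then $\tau_{\geq0}p$ has the same fiber as $p$, so we may assume that $Y$ and $Y'$ are connective.
The counit $p_!p^*L\to L$ has fiber $\Sigma^a\kappa$.
The unit $L'\to p^*p_!L'$ is a section of a map with fiber $\Sigma^a\kappa$, so it has fiber $\Sigma^{a-1}\kappa$.
Both are negligible.

(2) We have $\Tw(\cS)_{/(K_\infty\to X_\infty)}\simeq\cS_{/K_\infty}\times(\cS_{X_\infty/})^{\op}$.
So the cone is the diagonal of a diagram $(a,b)\mapsto(K_a\to X_b)$ on $I^\triangleright\times I^\triangleright$.
Put $Y_{ab}=\cof(K_a\to X_b)\oplus E$.
As $I$ is sifted, the limit in the statement is $\lim_a\lim_b\Phi(Y_{ab})$.

First fix $a$, and put $B=\tau_{\geq0}(\Sigma K_a\oplus E)$.
The map $\tau_{\geq0}Y_{ab}\to B$ has fiber $\tau_{\geq0}X_b$ in $\cP$, so it is reduced.
Therefore $\Phi(Y_{ab})$ is the space of reduced maps $L\to B$ together with a lift to $\tau_{\geq0}Y_{ab}$, and the transition maps act by composition.
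The space of lifts commutes with limits over $B$.
Hence $\lim_b\Phi(Y_{ab})\simeq\Phi(Y_{a\infty})$.

Next, $Y_{\infty\infty}\simeq\colim_aY_{a\infty}$.
Since $\Sigma K_a$ is $1$-connective, the maps $X_\infty\oplus E\to Y_{a\infty}$ are isomorphisms on negative homotopy groups.
So the diagram remains a colimit after applying $\tau_{\geq0}$.
The functor $\Omega^\infty$ on $\cP$ is conservative and preserves limits and sifted colimits.
Thus $\cP$ inherits descent for sifted colimits from spaces \cite[Thm.~6.1.3.9]{Lur09}, and
\[
 \cP_{/\tau_{\geq0}Y_{\infty\infty}}\simeq\lim_a\cP_{/\tau_{\geq0}Y_{a\infty}}.
\]
Base change preserves and detects reduced maps, so $\Phi(Y_{\infty\infty})\simeq\lim_a\Phi(Y_{a\infty})$.
\end{proof}

\begin{construction}[The Category $\V_\Lambda$]\label{con:V}
Let $\V_\Lambda$ be the category of presheaves on $\Span(\cS)$ satisfying both conclusions of Lemma~\ref{lem:local}.
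It is the localization of all presheaves at a set of maps which is closed under tensoring with representables.
So Day convolution makes it presentably symmetric monoidal \cite[Prop.~2.2.1.9]{Lur17}.
The localized Yoneda functor $\cO\colon\Span(\cS)\to\V_\Lambda$ is symmetric monoidal and has three properties.
\begin{enumerate}[label=(V\arabic*)]
 \item It inverts the forward and backward morphisms of maps with fiber $\Sigma^a\kappa$, for $a\neq0,-1$.
 \item The functor $\cO\circ\cof$ sends admissible cones to colimit cones.
 \item Every morphism inverted by $\cO$ is inverted by $\Phi$, because $\Phi\in\V_\Lambda$.
\end{enumerate}
\end{construction}

\subsection{Dualizability of Weyl Algebras}

Fix $0\leq j\leq n/2$ and put
\[
 K=\Sigma^{j+d}\Lambda,\qquad X=\Sigma^j\Lambda,\qquad F=\cof(v\colon K\to X)=\Sigma^j\kappa.
\]
Then $\Sigma^{-n}K$ is connective and $X$ is reduced.

\begin{construction}[The Algebra $A_{(j)}$]
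For $U$ open in $S^n=\R^n\cup\{\infty\}$, let
\[
 \bW(U)=\bigl(\Omega_c^*(U)\otimes_\R K\xrightarrow{\ v\ }\Omega^*(U)\otimes_\R X\bigr),\qquad W(U)=\cof\bW(U),
\]
where $\Omega^*$ is the de Rham complex.
Extend compactly supported forms by zero, and restrict arbitrary forms.
This makes $\bW$ a strict prefactorization algebra with values in twisted arrows of dg $\Lambda$-modules, and hence in $\Tw(\cS)$.
It is locally constant and takes disjoint unions to sums.
So $\cO W$, restricted to $\R^n$, defines an $\E_n$-algebra $A=A_{(j)}$ in $\V_\Lambda$ \cite[Thm.~5.4.5.15]{Lur17}.
\end{construction}

The first component of $\bW(U)$ is always connective, and the second is always reduced.

\begin{lemma}[Factorization Homology of $A$]
For $U\subset\R^n$ open, the canonical map $\int_UA\to\cO W(U)$ is an equivalence.
\end{lemma}

\begin{proof}
Consider the cone given by $\bW$ on the poset of finite disjoint unions of disks in $U$.
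It inverts isotopy equivalences.
So it factors through the localization $\mathrm{Disk}_{/U}$, which is sifted and computes $\int_U$ \cite[Prop.~2.19, Cor.~3.22]{AF15}.
By Poincar\'e duality, its two components are the chains with coefficients in $\Sigma^{-n}K$ and the cochains with coefficients in $X$.
As $U$ is the homotopy colimit of its disks, the cone is admissible.
Apply (V2).
\end{proof}

The twisted arrows $0\to Y$ form a copy of $\cS^{\op}$, and the twisted arrows $Y\to0$ form a copy of $\cS$.
On both, $\oplus$ is the coproduct.
So each such object has a unique algebra structure, which is commutative, and $0$ has a unique module structure over it.

\begin{lemma}[Augmentation Modules]\label{lem:augmentation}
The module $\one$ is dualizable over $\cO\cof(0\to Y)$ if $Y$ is reduced, and over $\cO\cof(Y\to0)$ if $Y$ is connective.
\end{lemma}

\begin{proof}
The category $\Span(\cS_{/Y})$ is symmetric monoidal under $\times_Y$, and all its objects are self-dual.
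The forgetful functor to $\Span(\cS)$ is right adjoint to the symmetric monoidal functor $-\times Y$, with backward unit and counit.
It is therefore lax symmetric monoidal, and on backward morphisms it restricts to the canonical map of cocartesian operads $(\cS_{/Y})^{\op}\to\cS^{\op}$.
We obtain a unit-preserving lax symmetric monoidal functor
\[
 G\colon\Span(\cS_{/Y})\to\Mod_{\cO(Y)}(\V_\Lambda)
\]
sending $L=(0\to Y)$ to $\one$.
Its structure map $G(L)\otimes_{\cO(Y)}G(L)\to G(L\times_YL)$ is induced by the cobar cone $0\times_Y0\to Y^{\oplus\bullet}$.
If $Y$ is reduced, this cone is admissible, so the structure map is an equivalence.
We can then transport the evaluation and coevaluation of $L$ along $G$, and lax monoidality gives the triangle identities.

For the second claim, use \eqref{eq:selfdual} to run the same argument in $\cS^{\op}$.
The relevant cone is now the bar cone $Y^{\oplus\bullet}\to\Sigma Y$ in the first component, which is admissible when $Y$ is connective.
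\end{proof}

\begin{proposition}[Full-Dualizability]\label{prop:dualizable}
The algebra $A_{(j)}$ is fully-dualizable.
\end{proposition}

\begin{proof}
The object $A$ is dualizable because it lies in the image of $\cO$.
Let $1\leq i\leq n$.
We show that the $R_i$-module $A$ is induced from a product of augmentation modules.

For $J\subset[0,\infty)$ open, let $U_J=\{(x,y)\mid|x|\in J\}$.
Let $B(J)\subset\Omega^*(U_J)$ consist of the pullbacks, along $(x,y)\mapsto(|x|,y)$, of those forms on $J\times\R^{n-i}$ which near $\{0\}\times\R^{n-i}$ are pulled back from $\R^{n-i}$.
Let $B_c(J)$ be the compactly supported ones.
These complexes compute the cohomology and the compactly supported cohomology of $J\times\R^{n-i}$.
The composite $B_c(J)\to\Omega^*(U_J)/B(J)$ is zero.
So we have a morphism of prefactorization algebras on $[0,\infty)$,
\begin{equation}\label{eq:sub}
 \bigl(B_c(J)\otimes K\to0\bigr)\oplus\bigl(0\to(\Omega^*(U_J)/B(J))\otimes X\bigr)\longrightarrow\bW(U_J).
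\end{equation}
On an interval $J_0$ containing $0$, the source is acyclic.
On an interval $J_1\subset J_0$ not containing $0$, it is the algebra
\[
 \mathbf C=(\Sigma^{i-n-1}K\to0)\oplus(0\to\Sigma^{1-i}X).
\]
Here $\Sigma^{i-n-1}K$ is connective and $\Sigma^{1-i}X$ is reduced.

The morphism \eqref{eq:sub} gives a cone from the bar construction $\bW(U_{J_1})\oplus\mathbf C^{\oplus\bullet}\oplus0$ to $\bW(U_{J_0})$.
We claim that it is admissible.
A bar construction for a cocartesian monoidal structure computes a pushout, so we need the two maps
\[
 \Omega^*_c(U_{J_1})/B_c(J_1)\to\Omega_c^*(U_{J_0})/B_c(J_0),\qquad B(J_0)\to B(J_1)
\]
to be quasi-isomorphisms.
For the first, both sides have one-dimensional cohomology, in degree $n$, detected by integration.
For the second, both sides have the cohomology of a point.

By (V2), $A\simeq R_i\otimes_C\one$ as an $R_i$-module, where $C=\cO\cof\mathbf C$.
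By Lemma~\ref{lem:augmentation}, $\one$ is dualizable over each tensor factor of $C$, and hence over $C$.
Dualizability is preserved by extension of scalars.
We conclude by Theorem~\ref{thm:known}(1).
\end{proof}

\subsection{The Canonical Maps as Spans}

We have $W(S^n)\simeq F^{S^n}$.
The span $F^{S^n}\leftarrow F\to0$, whose first leg is the diagonal, defines a trace $\cO W(S^n)\to\one$.
For disjoint open sets $U,U'\subset S^n$, the factorization product followed by the trace is a pairing between $\cO W(U)$ and $\cO W(U')$.
By self-duality, it is given by a span from $W(U)$ to $W(U')$.

\begin{lemma}[Pairings]\label{lem:pairing}
Suppose that $U$ and $U'$ are the interiors of two compact manifolds with corners $\bar U,\bar U'$ which cover $S^n$ and meet in their common boundary $\partial$.
Then this span is
\[
 W(U)\xleftarrow{\ p\ }P\xrightarrow{\ q\ }W(U'),\qquad P=F\times_{F^\partial}X^\partial,
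\]
where $W(U)\simeq F^{\bar U}\times_{F^\partial}X^\partial$ and $p$ is the base change of the diagonal $F\to F^{\bar U}$, and likewise for $q$.
The module $P$ is connective.
\end{lemma}

\begin{proof}
We have $\Omega_c^*(U)\otimes K\simeq\fib(K^{\bar U}\to K^\partial)$, which gives the formula for $W(U)$.
In the same way, the factorization product is the span
\[
 W(U)\oplus W(U')\leftarrow F^{S^n}\times_{F^\partial}X^\partial\to F^{S^n}.
\]
Composing with the trace pulls this back along $F\to F^{S^n}$.
Finally, $P$ is an extension of $F$ by $K^\partial$, and both are connective.
\end{proof}

Fix $0\leq i\leq n$, write $\rho=|(x,y)|$, and put
\[
 U=N_1\cap\{1<\rho<2\},\qquad U'=S^n\setminus\bar U=\{\rho<1\}\cup N_2\cup\{\rho>2\}.
\]
Then $\bar U\simeq S^{i-1}$, $\bar U'\simeq S^{n-i}$ and $\partial\cong S^{i-1}\times S^{n-i}$.
Hence
\begin{equation}\label{eq:fibers}
 \fib p\simeq\Sigma^{j-i}\kappa,\qquad\fib q\simeq\Sigma^{j+i-n-1}\kappa.
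\end{equation}

\begin{proposition}[Identifying $\alpha_i$]\label{prop:identify}
The map $\alpha_i$ of $A$ is the image under $\cO$ of the span $W(U)\leftarrow P\to W(U')$.
\end{proposition}

\begin{proof}
Let $\Theta$ be a circle with two vertices and two edges.
Map the open set $N_1\cup U'$ to $\Theta$ by sending $\{\rho\leq1\}$ and $\{\rho\geq2\}$ to the two vertices, and the parts of $N_1$ and $N_2$ with $1<\rho<2$ to the two edges via $\rho$.
Small neighborhoods of the vertices have preimages that are star-shaped about $0$ or $\infty$.
So the pushforward of $\bW$ to $\Theta$ is constructible.
After applying $\cO\circ\cof$, it consists of $R_i$ and $R_{n-i}$ on the edges, the module $A$ at the first vertex, and a module $A'$ on the other side at the second vertex.

The trace gives a map $A'\otimes_{R_i\otimes R_{n-i}}A\to\one$, and hence a map of modules $A'\to A^\vee$.
This map is an equivalence by Lemma~\ref{lem:pairing} for two hemispheres, in which case both legs are equivalences.

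The set $U'$ is the union of two disks meeting in $N_2\cap\{1<\rho<2\}$.
By Mayer--Vietoris, the corresponding bar cone for $\bW$ is admissible.
So $A'\otimes_{R_{n-i}}A\simeq\cO W(U')$, and
\[
 \End_{R_{n-i}}(A)\simeq\Hom(A'\otimes_{R_{n-i}}A,\one)\simeq\cO W(U')^\vee.
\]
Under this equivalence, $\alpha_i$ is adjoint to the map $R_i\otimes(A'\otimes_{R_{n-i}}A)\to\one$ which lets $R_i$ act on $A$ and then applies the trace.
The action is the factorization product for the first edge, so this map is the pairing of $U$ with $U'$.
\end{proof}

\begin{proposition}[The Defects of $A_{(j)}$]\label{prop:defects}
The map $\alpha_i$ of $A_{(j)}$ is an equivalence for $i\notin\{j,\,j+1,\,n-j,\,n+1-j\}$.
It is not an equivalence for $i=j+1$, nor for $i=j$ if $2j<n$.
\end{proposition}

\begin{proof}
The first claim follows from \eqref{eq:fibers} and (V1).
If $\alpha_i$ is an equivalence, then so is its dual, the transposed span.
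By (V3), $q_!p^*\colon\Phi(W(U))\to\Phi(W(U'))$ is then an equivalence.
We rule this out in the two stated cases.
In both, $W(U)$ is connective, since $P$ and $\cof p$ are.

\emph{Case $i=j+1$.}
The fiber of $p$ is $\Sigma^{-1}\kappa$, so $p$ is reduced and is not an equivalence.
Thus $p$ and the identity lie in different components of $\Phi(W(U))$.
Both pull back to the identity of $P$, because $\tau_{\geq0}(P\oplus\Sigma^{-1}\kappa)\simeq P$.
So $q_!p^*$ is not injective on $\pi_0$.

\emph{Case $i=j$ and $2j<n$.}
Here $q_!$ is an equivalence by Lemma~\ref{lem:local}(1), and $p$ has fiber $\kappa$.
We show that $p^*$ is not surjective on $\pi_0$.
It suffices to find a map $\theta\colon P\to N$ in $\cP$ which is surjective on $\pi_0$, is nonzero on $\fib p$, and has $\Sigma^{-1}N$ reduced.
Indeed, $\fib\theta\to P$ is then a point of $\Phi(P)$.
If it were pulled back along $p$, then passing to cofibers would factor $\theta$ through $p$.

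If $j=0$, then $P=\kappa$ and $W(U)=0$, and we take $\theta=\id$.
Let $j\geq1$.
The map $p$ is the base change of $0\to\Sigma^{1-j}F$ along the composite $W(U)\to F^{S^{j-1}}\to\Sigma^{1-j}F$.
Restricting the component in $X^\partial$ to a slice $S^{j-1}\subset\partial$ lifts this composite to $\Sigma^{1-j}X=\Sigma\Lambda$.
Hence $p$ is a base change of $v\colon\Sigma^{d+1}\Lambda\to\Sigma\Lambda$.
Let $\theta\colon P\to\Sigma^{d+1}\Lambda$ be the projection.
Its target is $1$-connective, and $\Sigma^d\Lambda$ is reduced.
Its restriction to $\fib p$ is the inclusion of the fiber of $v$, which is nonzero because $\Lambda\to\kappa$ has no section.
\end{proof}

\subsection{Weighted Spans}

We now leave $\V_\Lambda$ and construct algebras that fail a single dualizability condition.

\begin{construction}[Weights]
Fix $i\geq1$ and a field $\Bbbk$, and let $\cS_0$ be the category of perfect $\Bbbk$-modules.
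Choose integers $(c_a)_{a\in\mathbb Z}$ with $c_{-i}+c_{-i-1}=1$ and $c_a+c_{a-1}=0$ for $a\neq-i$.
Put $\nu(N)=\sum_ac_a\dim\pi_aN$.
For a fiber sequence $N'\to N\to N''$, the long exact sequence gives
\[
 \nu(N)=\nu(N')+\nu(N'')-\sum_a(c_a+c_{a-1})\operatorname{rk}(\pi_aN''\to\pi_{a-1}N')\leq\nu(N')+\nu(N'').
\]

For $Y\in\cS_0$, let $\cA_Y$ have objects $L(m)$, with $L\in(\cS_0)_{/Y}$ and $m\in\mathbb Z$.
Morphisms $L(m)\to L'(m')$ are the spans $L\leftarrow T\to L'$ over $Y$ with
\[
 \nu(\fib(T\to L'))\leq m'-m.
\]
This condition selects components of the mapping spaces of $\Span((\cS_0)_{/Y})$.
It is stable under composition, by the inequality above, and under the tensor product $(L\times_YL')(m+m')$.
So $\cA_Y$ is a symmetric monoidal category.
It contains all backward morphisms with $m=m'$.

Let $\V_i$ consist of the presheaves on $\cA_0$ which, for each $m$, send the backward cones given by cosimplicial limit diagrams in $\cS_0$ to limits.
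As in Construction~\ref{con:V}, it is presentably symmetric monoidal.
\end{construction}

The space of morphisms $L(m)\to L'(m')$ lies over a space of maps $T\to L'$ which does not depend on $L$, with fiber $\Map(T,L)$.
So representable presheaves lie in $\V_i$, and $\cA_0\subset\V_i$ is a full subcategory.

Each $Y=Y(0)$ is a commutative algebra through backward morphisms.
The adjunction in the proof of Lemma~\ref{lem:augmentation} has backward unit and counit, so it is also defined between $\cA_0$ and $\cA_Y$.
All cobar cones are now colimits, so we obtain a symmetric monoidal functor $\cA_Y\to\Mod_Y(\V_i)$.
In particular, $\cS_0^{\op}\to\mathrm{CAlg}(\V_i)$ preserves finite colimits.

\begin{proposition}[A Single Failure]\label{prop:single}
The commutative algebra $A=\Bbbk(0)$ in $\V_i$ is dualizable over $R_l$ if and only if $l\neq i$.
\end{proposition}

\begin{proof}
By \cite[Thm.~5.5.3.8]{Lur17}, $R_l$ is $Y_l=\Bbbk^{S^{l-1}}$.
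The module $A$ comes from the diagonal $L=\Bbbk\to Y_l$, whose fiber is $\Sigma^{-l}\Bbbk$.
The self-duality of $L$ is given by the spans
\[
 L\times_{Y_l}L\leftarrow L\to Y_l,\qquad Y_l\leftarrow L\to L\times_{Y_l}L.
\]
Their forward legs have fibers $\Sigma^{-l}\Bbbk$ and $\Sigma^{-l-1}\Bbbk$.
If $l\neq i$, then $c_{-l}+c_{-l-1}=0$, and these spans exhibit $L(-c_{-l})$ as a dual of $L(0)$ in $\cA_{Y_l}$.

Suppose that $A$ is dualizable over $R_i$.
Let $Y=\Sigma^{1-i}\Bbbk\to Y_i$ be the fiber of evaluation at a point of $S^{i-1}$.
Extending scalars shows that $\one$ is dualizable over the algebra $Y$.
Put $e=c_{1-i}=-c_{-i}$ and $\one(e)=0(e)$.
There are forward morphisms
\[
 t\colon Y\to\one(e),\qquad\delta\colon\one(e)\to Y,\qquad t\delta\simeq\id,
\]
and $\delta$ is $Y$-linear because it comes from $\cA_Y$.
Multiplication followed by $t$ is a perfect pairing on $Y$, with copairing $0\leftarrow Y\to(Y\oplus Y)(-e)$.
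So composition with $t$ gives $\Hom_Y(\one,Y)\simeq\one(e)$, and the evaluation map is $\delta$.

The triangle identity for $\one$ now provides a section of $\delta\otimes_Y\one$.
This map is the forward morphism $(\Sigma^{-1}Y)(e)\to\one$, and the section lies in the full subcategory $\cA_0$.
So the section is a span $0\leftarrow T\to\Sigma^{-1}Y$, and since the composite is the identity we have $T\simeq0$.
Its forward leg therefore has fiber $\Sigma^{-i-1}\Bbbk$.
This requires $c_{-i-1}\leq e=-c_{-i}$, a contradiction.
\end{proof}

\section{Proofs of the Theorems}

\subsection{Theorem A}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Work in the largest subcategory of $\Mor_n(\V)$ with adjoints in dimensions $k,\dots,n$.
If $k\geq1$, view $M$ as a $1$-morphism of an iterated hom-category.
If $k=0$, view it as a $1$-morphism of the delooping.
In both cases Convention~\ref{conv:C} holds with $r=n-k+1\geq3$.

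An $(n+1)$-morphism is invertible exactly when its underlying map in $\V$ is.
By Theorem~\ref{thm:known}(2), $\alpha_i$ is an equivalence if and only if $H_i(M)$ is invertible.
By Lemma~\ref{lem:reflection}, $\beta_i$ is an equivalence if and only if $H_{r-i}(M)$ is invertible.
This proves (1), and shows that
\begin{equation}\label{eq:def}
 \Def(M)=\{i\mid H_i(M)\text{ is not invertible}\}.
\end{equation}
Proposition~\ref{prop:noisolated} gives (2).

By \eqref{eq:allhandles}, $M$ is invertible if and only if $\Def(M)$ is empty.
If it is nonempty, then by (2) it contains $0$, or $r$, or two consecutive integers.
So it contains $r$ or an even integer, which proves (4).
If $k=0$, then $\Def(M)$ is invariant under $i\mapsto n+1-i$.
If nonempty, it therefore contains $0$ or a pair $\{j,j+1\}$ with $j\leq n/2$.
In either case it contains an even integer at most $n/2+1$, which proves (3).
\end{proof}

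\begin{remark}[The Case $r=2$]
The hypothesis $k\leq n-2$ is needed.
The algebra of upper triangular $2\times2$ matrices, in the derived category of a field, is smooth and proper and has trivial Hochschild cohomology.
It has a nonzero proper two-sided ideal, so $\alpha_1$ is not surjective.
Its defect set is $\{1\}\subset\{0,1,2\}$.
\end{remark}

\subsection{Theorem B}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The conditions are necessary by Theorem~\ref{thm:A}.
We show that they are sufficient.

\emph{Objects.}
For $0\leq j\leq n/2$, put $D_j=\{j,\,j+1,\,n-j,\,n+1-j\}$.
The algebra $A_{(j)}$ is fully-dualizable by Proposition~\ref{prop:dualizable}.
By Proposition~\ref{prop:defects} and the symmetry of defect sets, $\Def(A_{(j)})=D_j$; when $2j=n$, the index $j$ is the mirror image of $j+1$.
The zero algebra over a field is fully-dualizable with defect set $\{0,n+1\}$, and the unit algebra has empty defect set.

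Every symmetric unisolated set is a union of some of the sets $D_j$ and $\{0,n+1\}$.
If $A\in\V$ and $A'\in\V'$ are fully-dualizable, then so is $(A,A')\in\V\times\V'$, and its defect set is $\Def(A)\cup\Def(A')$.
This realizes all such unions.

\emph{Morphisms.}
Let $k\geq1$, and let $D\subset\{0,\dots,r\}$ be unisolated.
Put $N=2r+4$.
Add $r+1$ to $D$ if $r\in D$, and let $D'\subset\{0,\dots,N+1\}$ be the union of the result with its mirror image.
Then $D'$ is symmetric and unisolated, and $D'\cap[0,r]=D$.
Choose a fully-dualizable $\E_N$-algebra $A$ with $\Def(A)=D'$.

Let $m=N+1-r$, and let $M=\eta^m(A)$ be the $m$-fold iterated unit.
It is a fully-dualizable $m$-morphism of $\Mor_N(\V)$ with $H_i(M)\sim H_i(A)$ for $i\leq r$.
By \eqref{eq:def}, $\Def(M)=D$.
Restrict $M$ to the subspace $x_1=\dots=x_{m-1}=0$, identify this copy of $\R^r$ with the subspace $x_1=\dots=x_{k-1}=0$ of $\R^n$, and put the unit algebra on the remaining strata.
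The result is a $k$-morphism of $\Mor_n(\V)$ for which the modules and maps of Theorem~\ref{thm:known} are the same as for $M$.
So it is fully-dualizable with defect set $D$.

\emph{Counting.}
A family of maps detects invertibility in all $\V$ exactly when its indices meet every nonempty defect set, where $\beta_i$ is given the index $r-i$.
For $k=0$, this is the condition on $I$ in (1).
The set $\{0,n+1\}$ and the sets $D_j$ with $j$ odd are pairwise disjoint, and there are $1+\lfloor(n+2)/4\rfloor=\lfloor(n+6)/4\rfloor$ of them.
Theorem~\ref{thm:A}(3) attains this bound.
The set $\{0,n\}$ meets $D_j$ exactly when $j\leq1$, so it detects invertibility exactly when $n\leq3$.

For $k\geq1$, take $\{0\}$, $\{r\}$ and the pairs $\{1,2\},\{3,4\},\dots$ contained in $[1,r-1]$.
These are $\lceil r/2\rceil+1$ disjoint defect sets, and Theorem~\ref{thm:A}(4) attains this bound.
\end{proof}

\subsection{Theorem C}

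\begin{proof}[Proof of Theorem~\ref{thm:C}]
For $J=\{i\}$ with $i\geq1$, use Proposition~\ref{prop:single}.
For $J=\{0\}$, take $A=\mathbb Q$ in the derived category of $\mathbb Z$.
It is not a dualizable object, while $R_l\simeq A$ for all $l\geq1$.
For $J=\emptyset$, take the unit algebra.
In a finite product of categories, a module is dualizable exactly when all its components are.
So products of these examples realize every $J$.
\end{proof}

\begin{thebibliography}{BJSS21}
\bibitem[AF15]{AF15} D.~Ayala and J.~Francis, \emph{Factorization homology of topological manifolds}, J.~Topol. 8 (2015).
\bibitem[BD95]{BD95} J.~Baez and J.~Dolan, \emph{Higher-dimensional algebra and topological quantum field theory}, J.~Math. Phys. 36 (1995).
\bibitem[Bar17]{Bar17} C.~Barwick, \emph{Spectral Mackey functors and equivariant algebraic $K$-theory (I)}, Adv. Math. 304 (2017).
\bibitem[BJSS21]{BJSS21} A.~Brochier, D.~Jordan, P.~Safronov and N.~Snyder, \emph{Invertible braided tensor categories}, Algebr. Geom. Topol. 21 (2021).
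\bibitem[BV26]{BV26} P.~Bustillo Vazquez, \emph{Fully-dualizable and invertible $\E_n$-algebras}, arXiv:2603.05688.
\bibitem[FHLT10]{FHLT10} D.~Freed, M.~Hopkins, J.~Lurie and C.~Teleman, \emph{Topological quantum field theories from compact Lie groups}, CRM Proc. Lecture Notes 50 (2010).
\bibitem[Hau18]{Hau18} R.~Haugseng, \emph{Iterated spans and classical topological field theories}, Math.~Z. 289 (2018).
\bibitem[Lur09]{Lur09} J.~Lurie, \emph{Higher Topos Theory}, Princeton University Press, 2009.
\bibitem[Lur09a]{Lur09a} J.~Lurie, \emph{On the classification of topological field theories}, arXiv:0905.0465.
\bibitem[Lur17]{Lur17} J.~Lurie, \emph{Higher Algebra}, September 2017.
\bibitem[Mar15]{Mar15} N.~Markarian, \emph{Weyl $n$-algebras}, arXiv:1504.01931.
\bibitem[Mil84]{Mil84} H.~Miller, \emph{The Sullivan conjecture on maps from classifying spaces}, Ann. of Math. 120 (1984).
\bibitem[SSS26]{SSS26} C.~Scheimbauer, P.~Steffens and W.~Stewart, \emph{On dualizability and invertibility in the higher Morita category}, arXiv:2607.16953.
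\bibitem[SS23]{SS23} C.~Scheimbauer and T.~Stempfhuber, \emph{Relative field theories via relative dualizability}, arXiv:2312.05051.
\bibitem[SVD26]{SVD26} C.~Scheimbauer and J.~Van Dyke, \emph{Towards invertibility of derived categories of sheaf-theoretic line operators}, arXiv:2611.18555.
\bibitem[SP18]{SP18} C.~Schommer-Pries, \emph{Tori detect invertibility of topological field theories}, Geom. Topol. 22 (2018).
\bibitem[Shi19]{Shi19} K.~Shimizu, \emph{Non-degeneracy conditions for braided finite tensor categories}, Adv. Math. 355 (2019).
\bibitem[Ste26]{Ste26} W.~Stewart, \emph{Relative dualizability and the cobordism hypothesis for defects}, arXiv:2609.32723.
\end{thebibliography}

\end{document}
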